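\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\PSL}{\operatorname{PSL}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Bending and convexity of length functions on Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Length functions are convex in shearing coordinates because an
imaginary shear is a bend, and bending does not lengthen curves. This gives a
short proof of the convexity theorem of Bestvina, Bromberg, Fujiwara and Souto,
including strict convexity.
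\end{abstract}

\section{Introduction}

Let $\cT(X)$ be the Teichm\"uller space of a complete, oriented hyperbolic
surface $X$ of finite area, with genus $g$ and $n$ cusps. A closed curve
$\gamma$, simple or not, is \emph{essential} if it is homotopic neither to a
point nor into a cusp. The length of its geodesic representative then defines a
function
\[
\ell_\gamma:\cT(X)\to\R_+ .
\]
Bestvina, Bromberg, Fujiwara and Souto \cite{BBFS} found coordinates in which
all these functions are convex. Our purpose is to give a simpler proof of their
theorem.

A pants decomposition $\cP$ of $X$ consists of $N=3g+n-3$ curves. Their lengths
and twists identify $\cT(X)$ with $\R_+^N\times\R^N$. We measure twists as
distances. The origin of the twists may depend on the lengths, and as in
\cite{BBFS} every continuous choice of origin is said to give
\emph{Fenchel--Nielsen coordinates}. We say that $\gamma$ \emph{crosses} a
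geodesic if the geodesic representative of $\gamma$ meets it transversely.

\begin{theorem}[\cite{BBFS}]\label{thm:FN}
Every pants decomposition $\cP$ of $X$ admits Fenchel--Nielsen coordinates
$\Phi:\cT(X)\to\R_+^N\times\R^N$ such that $\ell_\gamma\circ\Phi^{-1}$ is convex
for all essential curves $\gamma$, and strictly convex whenever $\gamma$ crosses
every curve of $\cP$.
\end{theorem}

These coordinates are a special case of the shearing coordinates
$s_\lambda:\cT(X)\to T_\lambda$ of a maximal lamination $\lambda$, and we also
prove the general statement.

\begin{theorem}[\cite{BBFS}]\label{thm:shear}
If $\lambda$ is a maximal lamination of $X$ with finitely many leaves, then
$\ell_\gamma\circ s_\lambda^{-1}$ is convex on $T_\lambda$ for all essential
curves $\gamma$, and strictly convex whenever $\gamma$ crosses every leaf of
$\lambda$.
\end{theorem}

Here is the argument. Along a line $x+tv$ in shearing coordinates, the length of
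$\gamma$ is an analytic function $L(t)$. For imaginary $t=iy$ the surface keeps
the metric it had at $t=0$ and is bent in $\HH^3$ along $\lambda$. Bending does
not increase translation lengths, so
\[
L(0)\ \ge\ \Re L(iy)\ =\ L(0)-\tfrac12L''(0)\,y^2+O(y^4).
\]
Hence $L''(0)\ge0$. If $L$ is affine then equality holds, so the geodesic
$\gamma$ has not been bent at all. This gives strict convexity.

Convexity of length was first proved along earthquakes by Kerckhoff \cite{Ker}
and along Weil--Petersson geodesics by Wolpert \cite{Wol}. The proof in
\cite{BBFS} minimizes an infinite sum of distances over broken geodesics in an
annular cover. For closed surfaces, Th\'eret \cite{The} extended the result to
arbitrary maximal laminations, and Gendulphe \cite{Gen} computed the Hessian
using transverse H\"older distributions. Gupta \cite{Gup} obtains non-strict
convexity, even for Hitchin representations, by approximating the holonomy by
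products of nonnegative matrices and using the log-convexity of the spectral
radius. The proof closest to ours is that of Mazzoli and Viaggi \cite{MV}. They
realize the midpoint of two hyperbolic structures as a pleated surface in an
anti de Sitter manifold, compare lengths there, and detect equality by the
bending locus. The argument below needs no formula, approximation or estimate
for the length of $\gamma$, and it treats cusps, closed leaves and strictness
together.

Its ingredients are well known. Pleated surfaces and their effect on lengths are
due to Thurston \cite{Th1}, and complex shearing coordinates to Bonahon
\cite{Bon}; see also \cite{McM} for complex earthquakes and \cite{BG} for the
length inequality in higher rank. Comparing second derivatives in real and
imaginary directions at a Fuchsian point is a device used, for instance, by
Bridgeman \cite{Bri}. What we add is the observation that together they give the
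theorems above. We prove the facts about shearing and bending that we need.

A reflection argument then shows that no special choice of twists is necessary.
We have not found this statement in the literature, and it is not used in the
other proofs.

\begin{theorem}\label{thm:classical}
The conclusion of Theorem \ref{thm:FN} holds for the classical Fenchel--Nielsen
coordinates, in which the twists are signed distances between seams.
\end{theorem}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:shear} recalls the
shearing coordinates and reduces Theorem \ref{thm:shear} to Proposition
\ref{prop:main}, from which Section \ref{sec:FN} deduces Theorems \ref{thm:FN}
and \ref{thm:classical}. We bend the surface in Section \ref{sec:bend} and prove
the proposition in Section \ref{sec:proof}.

\section{Laminations, fans and feet}\label{sec:prelim}

Put $\Gamma=\pi_1(X)$. We identify a point of $\cT(X)$ with the conjugacy class
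of its holonomy $\Gamma\to\PSL_2(\R)$, and use the upper half-space models
$\HH^2\subset\HH^3$. A marking identifies the circles at infinity of the
universal covers, so a lamination of $X$ determines one on every marked surface.

Let $\lambda$ be a maximal lamination with finitely many leaves. Its structure
is standard \cite{CEG}. The complement consists of finitely many ideal
triangles. Every leaf is closed or isolated, and each end of an isolated leaf
runs out a cusp or spirals onto a closed leaf. Let $\tilde\lambda$ be the lift
of $\lambda$ to the universal cover; lifts of closed leaves are also called
closed. By \emph{triangles} and \emph{vertices} we mean the complementary
regions of $\tilde\lambda$ and the endpoints of its leaves.

On either side of a closed leaf $\beta$ of $\tilde\lambda$, the triangles
accumulating on $\beta$ have one endpoint of $\beta$ as a common vertex. The
triangles on that side with that vertex form a \emph{fan}: a bi-infinite chain
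of adjacent triangles, shifted by the stabilizer of $\beta$. The triangles at a
parabolic vertex also form a fan. A geodesic that crosses $\beta$ crosses all
nearby leaves, so
\begin{equation}\label{eq:cross}
\text{a curve crossing a closed leaf of $\lambda$ crosses every leaf spiralling
onto it.}
\end{equation}

The \emph{midpoints} of the sides of an ideal triangle are the points where they
touch the inscribed circle. Suppose that an ideal triangle $\Delta\subset\HH^3$
and a geodesic $\beta$ have a common ideal point $p$. The horosphere centred at
$p$ through the midpoints of the two sides at $p$ meets $\beta$ in a point, the
\emph{foot} of $\Delta$. If $\beta$ is a side of $\Delta$, the foot is its
midpoint. Move $\beta$ to the geodesic from $0$ to $\infty$, and define
$w=w(\Delta)\in\C\setminus\{0\}$ by
\[
w=b-a\quad\text{if }\Delta=(\infty,a,b),\qquad\qquad
\frac1w=\frac1b-\frac1a\quad\text{if }\Delta=(0,a,b).
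\]
Then the foot is at height $|w|$. When $\Delta$ and $\beta$ come from
$\tilde\lambda$, we label the vertices so that $(p,a)$ is the side facing
$\beta$. Thus $w>0$ if $\Delta$ is on the right of $\beta$, and $w<0$ if it is
on the left.

\section{Shearing coordinates}\label{sec:shear}

\subsection{Shears and their relations}

For each leaf of $\lambda$ choose an oriented lift $\beta$ and triangles
$\Delta^l_\beta,\Delta^r_\beta$ on its left and right. If $\beta$ is isolated
these are the two adjacent triangles; if it is closed, take one triangle from
each of its two fans. For the other lifts use translates of these choices. The
\emph{shear} $s_\beta$ is the signed distance along $\beta$ from the foot of
$\Delta^l_\beta$ to the foot of $\Delta^r_\beta$. It does not depend on the
orientation of $\beta$, and
\begin{equation}\label{eq:shear}
e^{s_\beta}=-\,w(\Delta^r_\beta)/w(\Delta^l_\beta).
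\end{equation}
The right-hand side is a M\"obius invariant rational function of the vertices
involved. The shears are the components of a map
$s_\lambda:\cT(X)\to\R^\lambda$.

Place a fan so that its triangles are $(\infty,a_j,a_{j+1})$ with $a_j$
increasing. The shear of the leaf $(a_j,\infty)$ is
$\log\frac{a_{j+1}-a_j}{a_j-a_{j-1}}$. Hence the holonomy that shifts the fan
forward by one period has the form
\begin{equation}\label{eq:fan}
z\mapsto e^\sigma z+b,\qquad
\sigma=\text{the sum of the shears over one period of the fan.}
\end{equation}
At a cusp $\sigma=0$. At a closed leaf $c$ we have $\epsilon\sigma=\ell_c$,
where the sign $\epsilon=\pm1$ records the direction of spiralling.

Regard each $\sigma$ as a linear form on $\R^\lambda$. Let $V$ be the subspace
on which $\sigma=0$ for every cusp and the two forms $\epsilon\sigma$ of every
closed leaf $c$ agree; write $\ell_c$ for their common value. The image of
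$s_\lambda$ lies in the open convex cone
\[
T_\lambda=\{x\in V:\ \ell_c(x)>0\text{ for all closed leaves }c\}.
\]

\subsection{Gluing}

The next lemma is classical; see \cite[\S3.4]{Th2} and \cite{Bon}.

\begin{lemma}\label{lem:glue}
The map $s_\lambda:\cT(X)\to T_\lambda$ is a homeomorphism. If one triangle is
kept in a fixed position in $\HH^2$, then all vertices and the holonomies of all
elements of $\Gamma$ are real-analytic functions of $x\in T_\lambda$.
\end{lemma}

\begin{proof}
Given $x\in T_\lambda$, glue ideal triangles along the isolated leaves with the
prescribed shears. Each end of the resulting surface is a fan modulo the map
\eqref{eq:fan}. If $\sigma=0$, the end is a cusp. Otherwise the $a_j$ converge,
in the direction given by the sign of $\sigma$, to the finite fixed point of
\eqref{eq:fan}, and the completion adds a closed geodesic of length $|\sigma|$.
Since $x\in T_\lambda$, the leaves spiral as in $\lambda$, and the two boundary
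geodesics belonging to a closed leaf $c$ have equal length. In the universal
cover their gluing is determined up to a translation along a lift of $c$, and
exactly one translation gives the shear $x_c$. Every step was forced, so there
is exactly one marked surface with shears $x$.

Cut the universal cover into \emph{pieces} along the closed leaves. Two
triangles in a piece are joined by a finite chain of adjacent ones, so by
\eqref{eq:shear} their relative position is analytic in $x$. The same is then
true of the endpoints of the boundary leaves of the piece, which are the fixed
points of maps \eqref{eq:fan} with $\sigma\ne0$. The M\"obius map attaching a
piece to a neighbour is determined by these endpoints and \eqref{eq:shear}, so
it is analytic too. Any two pieces are joined by a finite chain of pieces. Hence
all vertices are analytic, and so is the holonomy of an element of $\Gamma$,
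which is determined by where it sends the fixed triangle. Finally, $s_\lambda$
is continuous because every vertex is a fixed point of a nontrivial element of
$\Gamma$.
\end{proof}

\subsection{Convexity}

Both main theorems follow from the next statement, whose proof is postponed to
Section \ref{sec:proof}.

\begin{prop}\label{prop:main}
Let $\gamma$ be essential, let $x\in T_\lambda$ and $v\in V$, and put
$L(t)=\ell_\gamma(s_\lambda^{-1}(x+tv))$. Then $L''(0)\ge0$. If $L$ is affine
near $0$, then $v_\beta=0$ for every leaf $\beta$ that $\gamma$ crosses.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:shear}]
The first assertion of the proposition gives convexity. A convex function that
is not strictly convex is affine on a segment with some direction $v\neq0$. By
the second assertion this cannot happen if $\gamma$ crosses every leaf.
\end{proof}

\section{Fenchel--Nielsen coordinates}\label{sec:FN}

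\begin{proof}[Proof of Theorem \ref{thm:FN}]
Extend $\cP$ to a maximal lamination $\lambda$ by adding, in each pair of pants,
one leaf between each two of its three ends. Any directions of spiralling will
do. If $l_1,l_2,l_3$ are the boundary lengths, with $0$ for a cusp, then the
relations \eqref{eq:fan} for the three new leaves read
$x_{ij}+x_{ik}=\epsilon_il_i$. Their unique solution is
\[
2x_{ij}=\epsilon_il_i+\epsilon_jl_j-\epsilon_kl_k .
\]
Therefore $x\mapsto(\ell_c(x),x_c)_{c\in\cP}$ is a linear isomorphism
$V\to\R^N\times\R^N$ taking $T_\lambda$ onto $\R_+^N\times\R^N$. Twisting a
distance $t$ along $c$ adds $t$ to $s_c$ and changes no other shear. So
$\Phi=(\ell_c,s_c)_{c\in\cP}$ is a system of Fenchel--Nielsen coordinates. It
differs from $s_\lambda$ by a linear map, and hence $\ell_\gamma\circ\Phi^{-1}$
is convex.

Suppose that $\gamma$ crosses every $c\in\cP$ and that $\ell_\gamma$ is affine
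on a segment with direction $v\in V$. By Proposition \ref{prop:main} and
\eqref{eq:cross}, $v$ vanishes on each $c$ and on all leaves spiralling onto it.
Thus $v_c=\ell_c(v)=0$ for all $c$, and $v=0$.
\end{proof}

The \emph{seams} of a pair of pants are the three geodesics fixed by its
reflection symmetry. To define the classical twist $\tau_c$, fix a lift of $c$
and a lifted seam ending on it from each side, and take the signed distance from
the endpoint of the left seam to that of the right one.

\begin{proof}[Proof of Theorem \ref{thm:classical}]
Let $\Phi^+$ be the coordinates just constructed. Construct $\Phi^-$ in the same
way from the mirror image of $\lambda$ in each pair of pants, replacing
$\Delta^l_c$ and $\Delta^r_c$ by their reflections in the chosen lifted seams.
The signed distance from the endpoint of a seam to the foot of a triangle on the
same side depends only on the lengths $l=(\ell_c)_{c\in\cP}$, and the reflection
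changes its sign. Hence $\Phi^\pm=(l,\tau\pm f(l))$ for some function $f$.

Write $u(l,\tau)$ for $\ell_\gamma$ in the classical coordinates. Let $(l,\tau)$
be the midpoint of two distinct points $(l_0,\tau_0)$ and $(l_1,\tau_1)$, and
put $\delta=\frac12(f(l_0)+f(l_1))-f(l)$. The midpoint of the same two points
with respect to $\Phi^\pm$ has classical coordinates $(l,\tau\pm\delta)$. So
\[
u(l,\tau)\ \le\ \frac{u(l,\tau+\delta)+u(l,\tau-\delta)}2
\ \le\ \frac{u(l_0,\tau_0)+u(l_1,\tau_1)}2 .
\]
The first inequality is convexity for $\Phi^+$ on a segment where $l$ is
constant. The second is convexity for $\Phi^+$ and for $\Phi^-$, and it is
strict if $\gamma$ crosses every curve of $\cP$. Since $u$ is continuous, the
theorem follows.
\end{proof}

\section{Bending}\label{sec:bend}

Return to a general $\lambda$, and fix $x\in T_\lambda$ and $v\in V$. Identify
$\HH^2$ with the universal cover of the surface with shears $x$. For small real
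$t$, let $\rho_t$ be the holonomy of the surface with shears $x+tv$, and let
$\xi_t(p)$ be the position of the vertex $p$, as in Lemma \ref{lem:glue}.

The group $\Gamma$ is finitely generated and has finitely many orbits of
vertices, so $\rho_t$ and $\xi_t$ extend holomorphically to a disc about $t=0$
in $\C$. Identities valid for real $t$ persist on the disc. Thus
$\rho_t:\Gamma\to\PSL_2(\C)$ is a homomorphism and $\xi_t$ is
$\rho_t$-equivariant. Shrink the disc so that $\xi_t$ is injective on the
vertices of each triangle and the endpoints of each leaf, and so that the
endpoints of each closed leaf remain attracting and repelling for its holonomy.
Up to $\Gamma$ these are finitely many open conditions. If $w_t$ denotes $w$
computed from the $\xi_t$-images of the vertices, then \eqref{eq:shear} persists
as
\begin{equation}\label{eq:complex}
-\,w_t(\Delta^r_\beta)/w_t(\Delta^l_\beta)=e^{x_\beta+tv_\beta}.
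\end{equation}

\begin{lemma}\label{lem:bend}
For small real $y$ there is a $\rho_{iy}$-equivariant $1$-Lipschitz map
$F:\HH^2\to\HH^3$ that sends each triangle and each leaf isometrically onto the
one spanned by the $\xi_{iy}$-images of its vertices.
\end{lemma}

\begin{proof}
Write $\xi=\xi_{iy}$, and define $F$ on each triangle as the isometry extending
$\xi$. Taking absolute values in \eqref{eq:complex} shows that the signed
distance between the feet of $F(\Delta^l_\beta)$ and $F(\Delta^r_\beta)$ is
still $x_\beta$. So the two definitions of $F$ along an isolated leaf agree.

Let $\beta$ be a closed leaf and consider one of its fans. Move both $\beta$ and
$\xi(\beta)$ to $(0,\infty)$, so that the fan consists of triangles
$(\infty,a_j,a_{j+1})$ with $a_j\to0$ as $j\to-\infty$. On each of them $F$ is a
Euclidean similarity. These similarities agree on common sides, so they all
multiply heights by the same number $\kappa$. Moreover $\xi(a_j)\to0$, because
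the generator of the stabilizer of $\beta$ that contracts towards $0$ still does
so under $\rho_{iy}$. Hence $F$ extends continuously from this side to the
isometry $\beta\to\xi(\beta)$ that multiplies heights by $\kappa$. This isometry
takes the foot of each triangle of the fan to the foot of its image. Since the
distance between the two feet is unchanged, the extensions from the two sides
agree.

So $F$ is continuous, and it is equivariant because $\xi$ is. A geodesic segment
not contained in a leaf meets the closed leaves in finitely many points, and
elsewhere it is locally a finite union of arcs on which $F$ is isometric.
Therefore $F$ is $1$-Lipschitz.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:proof}

Regard $\gamma$ as an element of $\Gamma$, with axis $\alpha\subset\HH^2$. The
equation $\operatorname{tr}\rho_t(\gamma)=\pm2\cosh(L(t)/2)$ extends $L$
holomorphically to small complex $t$. The isometry $\rho_t(\gamma)$ is
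loxodromic: it moves every point of $\HH^3$ by at least $\Re L(t)$, with
equality only on its axis. For small real $y$ and any $q\in\alpha$, Lemma
\ref{lem:bend} gives
\begin{equation}\label{eq:key}
\Re L(iy)\ \le\ d\bigl(F(q),\rho_{iy}(\gamma)F(q)\bigr)
\ =\ d\bigl(F(q),F(\gamma q)\bigr)\ \le\ d(q,\gamma q)\ =\ L(0).
\end{equation}
The Taylor coefficients of $L$ are real, so
$\Re L(iy)=L(0)-\frac12L''(0)y^2+O(y^4)$. Hence $L''(0)\ge0$.

Now suppose that $L$ is affine near $0$. Then $\Re L(iy)=L(0)$, so equality
holds throughout \eqref{eq:key} for every $q\in\alpha$. Thus $F$ maps $\alpha$
isometrically onto the axis of $\rho_{iy}(\gamma)$. Let $\beta$ be a leaf
crossed by $\alpha$, and move $F(\beta)$ to $(0,\infty)$. Let $H^l$ and $H^r$ be
the vertical half-planes over the rays through $w_{iy}(\Delta^l_\beta)$ and
$w_{iy}(\Delta^r_\beta)$.

If $\beta$ is isolated, $F$ sends the two adjacent triangles into $H^l$ and
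$H^r$. The geodesic $F(\alpha)$ crosses $F(\beta)$ from one of these half-planes
into the other, so they are opposite halves of one plane. Hence the left-hand
side of \eqref{eq:complex} is positive, that is, $e^{iyv_\beta}=1$. This holds
for all small $y$, so $v_\beta=0$.

If $\beta$ is closed, then by \eqref{eq:cross} and the previous case $v$
vanishes on all leaves in its two fans. Place one fan as in the proof of Lemma
\ref{lem:bend}. By \eqref{eq:complex}, the differences $\xi(a_{j+1})-\xi(a_j)$
are all positive multiples of the number $w_{iy}$ of the chosen triangle. Since
$\xi(a_j)\to0$ as $j\to-\infty$, the points $\xi(a_j)$ lie on the ray through
that number. So $F$ sends the two fans into $H^l$ and $H^r$, and the same
argument gives $v_\beta=0$. \qed

\begin{thebibliography}{99}\small

\bibitem{BG} P.~Barman and S.~Gupta, \emph{Entropy and domination for
quasi-Hitchin representations}, arXiv:2608.27939.

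\bibitem{BBFS} M.~Bestvina, K.~Bromberg, K.~Fujiwara and J.~Souto,
\emph{Shearing coordinates and convexity of length functions on Teichm\"uller
space}, Amer. J. Math. 135 (2013), 1449--1476; arXiv:0902.0829.

\bibitem{Bon} F.~Bonahon, \emph{Shearing hyperbolic surfaces, bending pleated
surfaces and Thurston's symplectic form}, Ann. Fac. Sci. Toulouse Math. (6) 5
(1996), 233--297.

\bibitem{Bri} M.~Bridgeman, \emph{Hausdorff dimension and the Weil--Petersson
extension to quasifuchsian space}, Geom. Topol. 14 (2010), 799--831.

\bibitem{CEG} R.~Canary, D.~Epstein and P.~Green, \emph{Notes on notes of
Thurston}, in: Analytical and geometric aspects of hyperbolic space, London
Math. Soc. Lecture Note Ser. 111, 1987.

\bibitem{Gen} M.~Gendulphe, \emph{Derivatives of length functions and shearing
coordinates on Teichm\"uller spaces}, arXiv:1506.06576.

\bibitem{Gup} S.~Gupta, \emph{Length-convexity and domination for Hitchin
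representations}, arXiv:2610.24606.

\bibitem{Ker} S.~Kerckhoff, \emph{The Nielsen realization problem}, Ann. of
Math. 117 (1983), 235--265.

\bibitem{MV} F.~Mazzoli and G.~Viaggi, \emph{Length functions in Teichm\"uller
and anti de Sitter geometry}, arXiv:2212.11106.

\bibitem{McM} C.~McMullen, \emph{Complex earthquakes and Teichm\"uller theory},
J. Amer. Math. Soc. 11 (1998), 283--320.

\bibitem{The} G.~Th\'eret, \emph{Convexity of length functions and Thurston's
shear coordinates}, arXiv:1408.5771.

\bibitem{Th1} W.~Thurston, \emph{The geometry and topology of three-manifolds},
Princeton lecture notes, Chapter 8.

\bibitem{Th2} W.~Thurston, \emph{Three-dimensional geometry and topology},
Vol.~1, Princeton University Press, 1997.

\bibitem{Wol} S.~Wolpert, \emph{Geodesic length functions and the Nielsen
problem}, J. Differential Geom. 25 (1987), 275--296.

\end{thebibliography}

\end{document}
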